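\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\Ysf}{\mathsf{Y}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Ssf}{\mathsf{S}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Ebb}{\mathbb{E}}
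\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp Spectral Bounds for Shape Functions of\\ Random Variable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matveev and Romashchenko proved a spectral upper bound, with an error
$O(\log H(XY))$, for the shape function of a pair $(X,Y)$ uniformly
distributed on the edges of a biregular bipartite graph. We prove a bound
that has no error term and requires no uniformity. Its constant depends on
the maximal correlation and the largest likelihood ratio of the pair, and
is best possible for all values of these two parameters. For a graph of
edge density $p$ we obtain the inequality of Matveev and Romashchenko with
zero error and with $\lambda_2/(1-p)$ in place of the second eigenvalue
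$\lambda_2$. The factor $1/(1-p)$ is optimal. The proof rests on a new
comparison theorem for hypercontractive norms of Markov operators.

As applications, we show that only degenerate pairs are rigid, disprove
the conjectured near-rigidity of unbalanced expanders, and compute the
entanglement of a random incident point and line in a finite projective
plane. We also answer Zhen Zhang's question on the entropy ratios of pairs
with maximally non-extractable mutual information.
\end{abstract}

\section{Introduction}\label{s:intro}

Two random variables may have large mutual information even though no
third variable represents it. This phenomenon goes back to G\'acs and
K\"orner~\cite{GK}. It is described quantitatively by the tension
region~\cite{PP,LE} or, equivalently, by the extension profile of the
pair. Matveev and Romashchenko~\cite{MR} encoded the essential part of this
region in a convex function of two variables, and estimated it by spectral
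methods up to a logarithmic error. Several questions raised in their
article concern exact equalities, which an estimate of that kind cannot
decide. In this article we prove a sharp form of the spectral bound and
settle these questions.

\subsection{The spectral bound for pairs supported on graphs}

The \emph{shape function} of a pair $(X,Y)$ is defined for
$(\alpha,\beta)\in[0,1]^2$ by
\[
  \Scal(X,Y)(\alpha,\beta)
  :=\sup_W\set{\alpha H(X|W)+\beta H(Y|W)-I(X:Y|W)},
\]
where $W$ ranges over the random variables jointly distributed with the
pair. All alphabets are finite, and logarithms are natural.

Let $\Gsf=(\Xsf\sqcup\Ysf,\Esf)$ be a biregular bipartite graph with left
degree $d_1$, right degree $d_2$, and two largest eigenvalues
$\lambda_1\geq\lambda_2$. A pair is \emph{uniformly supported} on $\Gsf$ if
it consists of the ends of a uniformly random edge. The edge density of
the graph is then
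\[
  p:=\frac{|\Esf|}{|\Xsf|\cdot|\Ysf|}=e^{-I(X:Y)}.
\]
For such a pair and $\lambda>0$ put
\[
  \Ucal_\lambda(\alpha,\beta):=\max\set{
    \begin{aligned}
      &\alpha H(X)+\beta H(Y)-I(X:Y),\\
      &\beta H(Y|X)+\alpha\log(\lambda^2/d_1),\\
      &\alpha H(X|Y)+\beta\log(\lambda^2/d_2)
    \end{aligned}}.
\]
The main theorem of \cite[Section~6]{MR} states that, for a universal
constant $C$,
\begin{equation}\label{eq:MR}
  \Scal(X,Y)(\alpha,\beta)\leq
  \Ucal_{\lambda_2}(\alpha,\beta)+C\log H(XY)
  \qquad(\alpha+\beta\leq1),
\end{equation}
provided that $\Gsf$ is \emph{admissible}, that is, $|\Esf|\geq3$ and
$p<1/2$. We prove the following, see Corollary~\ref{cor:graphs} and
Proposition~\ref{p:factor}.

\begin{theoremA}\label{th:A}
  Let $(X,Y)$ be uniformly supported on a biregular bipartite graph of
  density $p<1$. Then on the whole square $[0,1]^2$
  \[
    \Scal(X,Y)\leq\Ucal_{\lambda_2/(1-p)}
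    \qquad\text{and}\qquad
    \Scal(X,Y)\leq\Ucal_{\lambda_2}+\log\frac1{1-p}.
  \]
  For each rational $p\in(0,1)$, the first inequality becomes false if
  $1/(1-p)$ is replaced by a smaller factor.
\end{theoremA}

For admissible graphs, the term $C\log H(XY)$ in~\eqref{eq:MR} can thus be
replaced by $2e^{-I(X:Y)}$. Projective planes show that an additive error
of this order is necessary.

\subsection{The sharp bound for arbitrary pairs}

Theorem~\ref{th:A} follows from a more precise statement that does not
involve graphs. Let $(X,Y)$ be a pair of dependent random variables with
distribution $P$. Denote by $\rho$ its maximal correlation, and set
\[
  K:=\max_{x,y}\frac{P(x,y)}{P_X(x)P_Y(y)},\qquad M:=\frac{K-1}{\rho}.
\]
The possible values are $0<\rho\leq1$ and $M\geq1$. For a pair uniformly
supported on a graph, $\rho=\lambda_2/\lambda_1$ and $K=1/p$. Define
\begin{equation}\label{eq:kappa}
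  \alpha_*:=\frac{\log(1+\rho M)-\log(1+\rho/M)}{2\log M},
  \qquad
  \kappa:=\frac{1-\alpha_*}{\alpha_*},
\end{equation}
with the limiting value $\alpha_*=\rho/(1+\rho)$ at $M=1$. Our main result
is the next theorem, see Theorems~\ref{th:shape} and~\ref{th:optimal}.

\begin{theoremA}\label{th:B}
  For every pair of dependent random variables and all
  $\alpha,\beta\in[0,1]$,
  \[
    \Scal(X,Y)(\alpha,\beta)\leq
    \alpha H(X)+\beta H(Y)
    -\min\set{1,\ \kappa\alpha+\beta,\ \alpha+\kappa\beta}\cdot I(X:Y).
  \]
  For no value of $(\rho,M)$ can $\kappa$ be replaced by a larger number.
  For rational $\rho$ and $M$ this remains so within the class of pairs
  uniformly supported on graphs.
\end{theoremA}

Where the minimum equals $1$, the inequality is an equality, attained by a
constant $W$. Elsewhere it has a non-linear refinement,
Theorem~\ref{th:shape}\ref{i:nonlinear}, which is attained along the whole
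diagonal $\alpha=\beta$ by point--hyperplane pairs in projective spaces of
odd dimension. Off the diagonal we do not determine the largest possible
value of the shape function exactly. For a projective plane of order $q$,
however, Theorem~\ref{th:B} is accurate to within $1/(3q)$ at every point
of the square.

\subsection{Hypercontractivity}

The proof of~\eqref{eq:MR} decomposes a distribution into almost uniform
pieces and applies the Expander Mixing Lemma to them. The logarithmic error
is the entropy of this decomposition. We work instead with the norm of the
Markov operator of the pair from $L^{1/(1-\alpha)}$ to $L^{1/\alpha}$. The
link between such norms and entropy inequalities is well known, see
Ahlswede and G\'acs~\cite{AG}, Carlen and Cordero-Erausquin~\cite{CCE}, and
Nair~\cite{Nair}. H\"older norms of the adjacency form also appear in
\cite[Section~7.3]{MRa}.

Our new ingredient is Theorem~\ref{th:comparison}: among all pairs with
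given $\rho$ and $K$, this norm is largest for a biased bit and its noisy
copy. The closest earlier results concern the particular operators
$f\mapsto\rho f+(1-\rho)\Ebb f$. Their logarithmic Sobolev constant was
found by Diaconis and Saloff-Coste~\cite{DSC}. Their hypercontractivity
constants were found by Oleszkiewicz~\cite{Ole} and Wolff~\cite{Wolff} when
one of the exponents is $2$. For conjugate exponents the threshold is
\begin{equation}\label{eq:sinh}
  \rho=\frac{\sinh(\alpha\log M)}{\sinh((1-\alpha)\log M)},
\end{equation}
where $1/(M+1)$ is the mass of the smallest atom, see Cao, Fan, Han, Qiu
and Wang~\cite[Section~1.2]{CFHQW}. Equation~\eqref{eq:sinh} is equivalent
to $\alpha=\alpha_*$. Thus the formula for the threshold is known. What we
add is that it is valid for \emph{every} Markov operator, with a bound on
the kernel taking the place of the bound on the atoms. The proof uses
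complex powers, as in Thorin's proof of the Riesz--Thorin theorem, and
does not depend on the results just quoted.

\subsection{Minimality of the shape function}

Taking $W$ constant, $W=Y$ and $W=X$ shows that the shape function is at
least
\[
  \Scal_{\min}(X,Y)(\alpha,\beta):=
  \max\set{\begin{aligned}
    &\alpha H(X)+\beta H(Y)-I(X:Y),\\
    &\alpha H(X|Y),\quad \beta H(Y|X)
  \end{aligned}}.
\]
A pair is \emph{rigid} if $\Scal=\Scal_{\min}$. The existence of rigid
pairs is left open in \cite[Section~3.5]{MR}, where projective planes are
reported to be numerically very close to rigid. In \cite[Section~7.2]{MR}
balanced expanders are shown to be rigid up to $O(\log H(XY))$, and the
same is conjectured for right-heavy expanders, that is, under the
one-sided condition $\lambda_2^2=O(d_1)$.

\begin{theoremA}\label{th:C}\leavevmode
  \begin{enumerate}
  \item\label{i:rigid} A pair is rigid if and only if one of $H(X|Y)$,
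    $H(Y|X)$, $I(X:Y)$ is zero.
  \item\label{i:balanced} If $(X,Y)$ is uniformly supported on a graph with
    $p<1$ and $\lambda_2^2\leq e^{C}\min\set{d_1,d_2}$, where $C\geq0$,
    then
    \[
      \Scal(X,Y)\leq\Scal_{\min}(X,Y)+\frac C2+\log\frac1{1-p}.
    \]
  \item\label{i:plane} For a random incident point and line in a projective
    plane of order $q$,
    \[
      \frac1{3q}-O(q^{-2})\leq
      \|\Scal(X,Y)-\Scal_{\min}(X,Y)\|_\infty\leq\frac1{3q}.
    \]
  \item\label{i:unbalanced} There are arbitrarily large admissible graphs
    with $\lambda_2^2\leq d_1$ for which
    \[
      \|\Scal(X,Y)-\Scal_{\min}(X,Y)\|_\infty\geq\tfrac1{20}H(XY)-o(1).
    \]
  \end{enumerate}
\end{theoremA}

\subsection{Entanglement and Zhen Zhang's question}

The \emph{entanglement}
\[
  \Ecal(X,Y):=\inf_W\set{I(X:Y|W)+I(X:W|Y)+I(Y:W|X)}
\]
is the correction to the Ingleton inequality found in~\cite{MMRV}. It lies
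between $0$ and $\min\set{H(X|Y),H(Y|X),I(X:Y)}$. When the upper value is
attained, the mutual information is called \emph{maximally
non-extractable}. Zhang's question~\cite{Zhang}, in the form given in
\cite[Section~7.3]{MR}, asks which ratios $[H(X):H(Y):I(X:Y)]$ occur for
such pairs. It is shown there that a deficit of $\delta H(XY)$, for any
$\delta>0$, allows a dense set of ratios, and the exact question is left
open. Its answer turns out to be different.

\begin{theoremA}\label{th:D}\leavevmode
  \begin{enumerate}
  \item\label{i:ent} Every dependent pair satisfies
    $\Ecal(X,Y)\geq\min\set{1,\kappa-1}\cdot I(X:Y)$. If it is uniformly
    supported on a graph, then
    \[
      \Ecal(X,Y)\geq
      \min\set{I(X:Y),\ 2\log\frac{(1-p)\lambda_1}{\lambda_2}}.
    \]
  \item\label{i:ent-plane} For a random incident point and line in any
    finite projective plane, $\Ecal(X,Y)=I(X:Y)$.
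  \item\label{i:zhang} A ratio $[x:y:z]$ with $0\leq z\leq\min\set{x,y}$ is
    realized by a pair with maximally non-extractable mutual information if
    and only if
    \[
      2z<\min\set{x,y}\qquad\text{or}\qquad z=\min\set{x,y}.
    \]
  \end{enumerate}
\end{theoremA}

\subsection{Structure of the article}

Section~\ref{s:prelim} fixes notation and relates the shape function to
operator norms. The comparison theorem is proven in
Section~\ref{s:comparison}, and the bounds on the shape are deduced from it
in Section~\ref{s:spectral}. In Section~\ref{s:sharp} we show that their
constants are optimal. Section~\ref{s:applications} contains the proofs of
Theorems~\ref{th:C} and~\ref{th:D}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

The supports of $X$ and $Y$ are denoted by $\Xsf$ and $\Ysf$. We write
$\Ebb$ for the expectation under the joint distribution $P$, and
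$\Ebb_\otimes$ for the expectation under $P_X\otimes P_Y$. The
\emph{kernel} of the pair is
\[
  k(x,y):=\frac{P(x,y)}{P_X(x)P_Y(y)},
\]
so that $\Ebb F=\Ebb_\otimes[kF]$ and $K=\max k$. A \emph{density} on $\Xsf$
or $\Ysf$ is a non-negative function with mean $1$. The Kullback--Leibler
divergence is denoted by $D(\cdot\|\cdot)$.

The \emph{maximal correlation} $\rho$ is the norm of the bilinear form with
kernel $k-1$ on $L^2(P_X)\times L^2(P_Y)$. Equivalently, it is the second
singular value of the matrix $P(x,y)/\sqrt{P_X(x)P_Y(y)}$, see~\cite{Wit}.
For a pair uniformly supported on a graph, this matrix is the biadjacency
matrix divided by $\lambda_1=\sqrt{d_1d_2}$. A real matrix has the same
Euclidean norm over the real and the complex numbers, and the form
vanishes on constants. Hence all complex functions $f$ on $\Xsf$ and $g$ on
$\Ysf$ satisfy
\begin{equation}\label{eq:cov}
  \bigl|\Ebb_\otimes[(k-1)fg]\bigr|\leq
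  \rho\sqrt{\Ebb|f|^2-|\Ebb f|^2}\,\sqrt{\Ebb|g|^2-|\Ebb g|^2}.
\end{equation}

For a dependent pair, $(K-k)/(K-1)$ is the kernel of another pair with the
same marginals. Its maximal correlation is $\rho/(K-1)$, and therefore
$M\geq1$. Definition~\eqref{eq:kappa} can be written as
\[
  \alpha_*=\frac12\int_{-1}^{1}\frac{\rho M^s}{1+\rho M^s}\,ds .
\]
So $\alpha_*$ is continuous in $(\rho,M)$, strictly increasing in $\rho$,
and equal to $1/2$ at $\rho=1$. In particular $0<\alpha_*\leq1/2$ and
$\kappa\geq1$.

\subsection{The shape function and operator norms}

It is convenient to subtract the contribution of a constant $W$ and to put
\begin{equation}\label{eq:Delta}
  \begin{aligned}
    \Delta(\alpha,\beta)
    &:=\Scal(X,Y)(\alpha,\beta)-\bigl(\alpha H(X)+\beta H(Y)-I(X:Y)\bigr)\\
    &\phantom{:}=\sup_W\set{(1-\alpha)I(X:W)+(1-\beta)I(Y:W)-I(XY:W)}.
  \end{aligned}
\end{equation}
This function is convex and non-negative on $[0,1]^2$. It vanishes when
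$\alpha+\beta\geq1$, because $I(X:W)$ and $I(Y:W)$ are at most $I(XY:W)$.
Since $\Scal(X,Y)(0,0)=0$, we have $\Delta(0,0)=I(X:Y)$.

For $0\leq\alpha\leq1/2$ define
\[
  N_{X,Y}(\alpha):=\max_{u,v}\
  \Ebb\bigl[u(X)^{1-\alpha}v(Y)^{1-\alpha}\bigr],
\]
where $u$ and $v$ are densities. This is the norm of the form
$\Ebb[f(X)g(Y)]$ with both arguments in $L^{1/(1-\alpha)}$. It is at least
$1$ and non-increasing in $\alpha$. For fixed $\Xsf$ and $\Ysf$ it is
jointly continuous in $\alpha$ and $P$. For a distribution $Q$ on the
support of $P$ put
\[
  J_\alpha(Q):=(1-\alpha)\bigl(D(Q_X\|P_X)+D(Q_Y\|P_Y)\bigr)-D(Q\|P).
\]
The next lemma is a version of the duality in~\cite{CCE,Nair}. We include
the short proof.

\begin{lemma}\label{l:duality}
  We have $\max_Q J_\alpha(Q)=\log N_{X,Y}(\alpha)$. Moreover:
  \begin{enumerate}
  \item\label{i:dual-upper}
    $\Delta(\alpha,\alpha)\leq\log N_{X,Y}(\alpha)$;
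  \item\label{i:dual-positive}
    if $N_{X,Y}(\alpha)>1$, then $\Delta(\alpha,\alpha)>0$;
  \item\label{i:dual-transitive}
    equality holds in \ref{i:dual-upper} if the pair is uniformly supported
    on a graph whose part-preserving automorphisms act transitively on the
    edges.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $a=1-\alpha$. Given $Q$, take $u=Q_X/P_X$ and $v=Q_Y/P_Y$. By Jensen's
  inequality,
  \[
    J_\alpha(Q)=\Ebb_Q\log\frac{u^av^aP}{Q}\leq\log\Ebb[u^av^a].
  \]
  Conversely, let $u,v$ attain $N=N_{X,Y}(\alpha)$, and let $Q=u^av^aP/N$.
  Gibbs' inequality gives $\Ebb_Q\log u\leq D(Q_X\|P_X)$, and likewise for
  $v$. As $D(Q\|P)=a\,\Ebb_Q\log(uv)-\log N$, we get
  $J_\alpha(Q)\geq\log N$.

  By~\eqref{eq:Delta}, $\Delta(\alpha,\alpha)$ is the supremum of
  $\sum_w\pi_wJ_\alpha(Q_w)$ over the convex decompositions
  $P=\sum_w\pi_wQ_w$. This gives~\ref{i:dual-upper}. For
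  \ref{i:dual-positive}, take $Q$ with $J_\alpha(Q)>0$ and write
  $P=\epsilon Q+(1-\epsilon)Q_\epsilon$ with $\epsilon$ small. Then
  $Q_\epsilon=P+O(\epsilon)$, so $J_\alpha(Q_\epsilon)=O(\epsilon^2)$, and
  the decomposition has a positive value. For \ref{i:dual-transitive},
  write $P$ as the average of the images of a maximizing $Q$ under the
  automorphisms.
\end{proof}

\section{A comparison theorem for Markov operators}\label{s:comparison}

\subsection{The extremal pair}

For $0<\rho\leq1$ and $M\geq1$, let $\Bbf_{\rho,M}$ be the following pair of
bits. The first bit equals $1$ with probability $1/(M+1)$. The second bit
repeats the first with probability $\rho$, and is otherwise drawn
independently from the same distribution. The maximal correlation of this
pair is $\rho$, and its kernel is
\[
  k(1,1)=1+\rho M,\qquad k(0,0)=1+\rho/M,\qquad k(0,1)=k(1,0)=1-\rho.
\]
Write $N_{\rho,M}(\alpha)$ for its norm.

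\begin{theorem}\label{th:comparison}
  Let $0<\rho\leq1$ and $M\geq1$. Suppose that $(X,Y)$ has maximal
  correlation at most $\rho$ and kernel at most $1+\rho M$. Then
  \[
    N_{X,Y}(\alpha)\leq N_{\rho,M}(\alpha)
    \qquad\text{for } 0\leq\alpha\leq\tfrac12.
  \]
  Both sides are equal to $1$ for $\alpha\geq\alpha_*$, where $\alpha_*$ is
  given by~\eqref{eq:kappa}.
\end{theorem}

\subsection{An interpolation formula}

Fix $0<\alpha<1/2$, and put $a:=1-\alpha$ and $\gamma:=1-2\alpha$. Consider
the positive weight
\[
  \nu(\xi):=\frac{\gamma}{2\pi}
  \left(\frac1{\gamma^2/4+\xi^2}-\frac1{1/4+\xi^2}\right),
  \qquad \xi\in\Rbb.
\]
For a bounded continuous function $g$ on the strip $1/2\leq\Re z\leq1$
define
\[
  \Lcal(g):=\int_\Rbb g(\tfrac12+i\xi)\,\nu(\xi)\,d\xi-g(a)+\gamma\, g(1).
\]
The functional $\Lcal$ is linear, and continuous under uniform convergence.

\begin{lemma}\label{l:fourier}
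  The integral of $\nu$ is $1-\gamma$. For $t>0$, the value of $\Lcal$ on the
  function $z\mapsto t^z$ is
  \[
    \Theta(t):=
    \begin{cases}
      0,&t\leq1,\\
      \gamma(t-1)-t^{a}+t^{\alpha},&t\geq1.
    \end{cases}
  \]
  For all $t>0$ and $R\geq1$ we have $0\leq\Theta(t/R)\leq\Theta(t)/R$.
\end{lemma}

\begin{proof}
  The Fourier transform of the Cauchy density gives
  \[
    \int_\Rbb e^{i\xi\ell}\,\nu(\xi)\,d\xi
    =e^{-\gamma|\ell|/2}-\gamma e^{-|\ell|/2}.
  \]
  At $\ell=0$ this is $1-\gamma$. Taking $\ell=\log t$, we find that
  $\int t^{1/2+i\xi}\nu(\xi)\,d\xi$ equals $t^a-\gamma t$ for $t\leq1$, and
  $t^\alpha-\gamma$ for $t\geq1$. This is the formula for $\Theta$.

  For the last claim it suffices to show that $\Theta(t)/t$ is
  non-decreasing on $[1,\infty)$. In terms of $s=1/t$ this function is
  $\gamma(1-s)-s^\alpha+s^a$, with derivative
  $-\gamma-\alpha s^{-a}+a s^{-\alpha}$. Since $\gamma+\alpha=a$, the
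  weighted AM--GM inequality gives
  $\gamma+\alpha s^{-a}\geq a s^{-\alpha}$. So the derivative in $s$ is
  non-positive.
\end{proof}

\subsection{Two multipliers}

Assume in addition that $\rho<1<M$ and $\alpha\leq\alpha_*$. We first choose
$R\geq M^2$ such that
\begin{equation}\label{eq:R}
  \frac{(R^\alpha-1)(R^a+M)}{(R^a-1)(R^\alpha+M)}=\rho.
\end{equation}
At $R=M^2$ the left-hand side equals
$(M^\alpha-M^{-\alpha})/(M^a-M^{-a})$. This expression increases with
$\alpha$, and it equals $\rho$ exactly when
$M^{2\alpha}(1+\rho/M)=1+\rho M$, that is, at $\alpha=\alpha_*$. As
$R\to\infty$, the left-hand side tends to $1$. Hence a solution exists. For
$\alpha=\alpha_*$ we take $R=M^2$.

Put $h_0:=(M+1)/(M+R)$ and $h_1:=Rh_0$. The function $h$ with these values
is a density for the marginal of $\Bbf_{\rho,M}$. For $\Re z\geq1/2$ define
\[
  \Phi(z):=\frac{h_1^{1-z}-h_0^{1-z}}{h_1^{z}-h_0^{z}},
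  \qquad
  \Psi(z):=\frac{h_1^{1-z}+Mh_0^{1-z}}{h_1^{z}+Mh_0^{z}}.
\]
If $R=M^2$, then $h_0=1/M$ and $h_1=M$, and the numerator of $\Psi$
coincides with its denominator. In that case we understand that
$\Psi\equiv1$.

\begin{lemma}\label{l:multipliers}
  The functions $\Phi$ and $\Psi$ are bounded and continuous on the strip
  $1/2\leq\Re z\leq1$, and have the following properties.
  \begin{enumerate}
  \item\label{i:unimodular} $|\Phi(z)|=|\Psi(z)|=1$ for $\Re z=1/2$.
  \item\label{i:values} $\Phi(1)=0$, $\Psi(1)=1$, and
    $\Phi(a)=\rho\Psi(a)$.
  \item\label{i:positive} For every $t>0$ and every real $m\leq M$,
    \[
      \Lcal\bigl((m\Phi(z)+\Psi(z))\,t^z\bigr)\geq0.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $s:=t/(h_0h_1)$ and $\omega:=R^{-z}$. Then
  \begin{align*}
    \Phi(z)\,t^z
    &=h_0s^z\,\frac{R\omega-1}{1-\omega}
     =h_0s^z\Bigl(-1+(R-1)\sum_{j\geq1}\omega^j\Bigr),\\
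    \Psi(z)\,t^z
    &=h_0s^z\,\frac{R\omega+M}{1+M\omega}
     =h_0s^z\Bigl(M+(R-M^2)\sum_{j\geq1}(-M)^{j-1}\omega^j\Bigr),
  \end{align*}
  where the last sum is omitted if $R=M^2$. On the strip we have
  $|\omega|\leq R^{-1/2}<1$, and $M|\omega|\leq MR^{-1/2}<1$ if $R>M^2$. So
  the series converge uniformly, which gives boundedness and continuity.

  On the line $\Re z=1/2$ we have $1-z=\bar z$, so the numerators in the
  definitions of $\Phi$ and $\Psi$ are conjugate to the denominators. This
  proves~\ref{i:unimodular}. Claim~\ref{i:values} follows from
  $h_1+Mh_0=M+1$ and~\eqref{eq:R}.

  To prove~\ref{i:positive}, put
  $\theta_j:=\Lcal(s^z\omega^j)=\Theta(s/R^{j})$. By Lemma~\ref{l:fourier},
  $0\leq\theta_{j+1}\leq\theta_j/R$. Consequently
  $0\leq(R-1)\sum_{j\geq1}\theta_j\leq\theta_0$, and
  \[
    -h_0\theta_0\leq\Lcal(\Phi(z)\,t^z)\leq0.
  \]
  Since $M\leq R$, the terms of the alternating sum
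  $\sum_{j\geq1}(-M)^{j-1}\theta_j$ do not increase in absolute value. This
  sum is therefore non-negative, and
  \[
    \Lcal(\Psi(z)\,t^z)\geq Mh_0\theta_0.
  \]
  For $m\leq M$ we have
  $m\Lcal(\Phi(z)t^z)\geq M\Lcal(\Phi(z)t^z)\geq-Mh_0\theta_0$. Adding the
  last two estimates proves the claim.
\end{proof}

\subsection{Proof of the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
  The kernel $(1-\epsilon)k+\epsilon$ satisfies the hypotheses with the
  parameters $(1-\epsilon)\rho$ and $M+\epsilon$. By continuity we may thus
  assume that $\rho<1<M$, and then $\alpha_*<1/2$. The norms are continuous,
  non-increasing in $\alpha$, and at least $1$. So it suffices to prove the
  inequality for $0<\alpha\leq\alpha_*$, together with
  $N_{\rho,M}(\alpha_*)=1$. We use the notation of the two preceding
  subsections.

  Let $u,v$ be strictly positive densities, and put $t(x,y):=u(x)v(y)$.
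  Consider the function
  \[
    G(z):=\Ebb_\otimes\Bigl[\Bigl(\frac{k-1}{\rho}\,\Phi(z)+\Psi(z)\Bigr)
    t^z\Bigr].
  \]
  Since $(k-1)/\rho\leq M$, Lemma~\ref{l:multipliers}\ref{i:positive} applies
  to every term of this finite sum. Hence $\Lcal(G)\geq0$.

  Let $\Re z=1/2$, and write $U:=|\Ebb u^z|$ and $V:=|\Ebb v^z|$. We have
  $\Ebb|u^z|^2=\Ebb|v^z|^2=1$. By~\eqref{eq:cov},
  Lemma~\ref{l:multipliers}\ref{i:unimodular} and the Cauchy--Schwarz
  inequality,
  \[
    |G(z)|\leq\sqrt{1-U^2}\sqrt{1-V^2}+UV\leq1.
  \]
  By Lemma~\ref{l:multipliers}\ref{i:values},
  \[
    G(1)=\Ebb_\otimes t=1,\qquad
    G(a)=\Psi(a)\,\Ebb_\otimes[k\,t^a]=\Psi(a)\,\Ebb[u^av^a].
  \]
  The weight $\nu$ is positive and has integral $1-\gamma$. Therefore
  \[
    0\leq\Lcal(G)\leq(1-\gamma)-\Psi(a)\,\Ebb[u^av^a]+\gamma .
  \]
  Every density is a limit of strictly positive ones, so
  \begin{equation}\label{eq:N0}
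    N_{X,Y}(\alpha)\leq N_0:=\frac1{\Psi(a)}
    =\Bigl(\frac{M+1}{M+R}\Bigr)^{1-2\alpha}\,
     \frac{R^{1-\alpha}+M}{R^\alpha+M}.
  \end{equation}

  It remains to see that $\Bbf_{\rho,M}$ attains this value. The definition
  of $N_0$ and the relation $\Phi(a)=\rho\Psi(a)$ read
  \[
    \Ebb h^a=N_0\,\Ebb h^\alpha,\qquad
    \rho\,(h_1^a-h_0^a)=N_0\,(h_1^\alpha-h_0^\alpha).
  \]
  Thus, for the pair $\Bbf_{\rho,M}$ and $u=v=h$,
  \begin{align*}
    \Ebb[u^av^a]&=(\Ebb h^a)^2+\rho\operatorname{Var}(h^a)\\
    &=N_0\bigl(\Ebb h^a\,\Ebb h^\alpha+\operatorname{Cov}(h^a,h^\alpha)\bigr)
     =N_0\,\Ebb h=N_0.
  \end{align*}
  Since~\eqref{eq:N0} applies to this pair too, $N_{\rho,M}(\alpha)=N_0$.
  For $\alpha=\alpha_*$ we have $\Psi\equiv1$, and so $N_0=1$.
\end{proof}

\begin{remark}
  For $\rho<1<M$ and $0<\alpha\leq\alpha_*$, the proof also computes
  $N_{\rho,M}(\alpha)$: it is given by~\eqref{eq:N0}, where $R\geq M^2$ is
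  any solution of~\eqref{eq:R}.
\end{remark}

\section{Spectral bounds on the shape}\label{s:spectral}

\subsection{Arbitrary pairs}

Convexity carries the comparison theorem from the diagonal to the whole
square.

\begin{theorem}\label{th:shape}
  Let $(X,Y)$ be a dependent pair with parameters $\rho$ and $M$, and let
  $0\leq\alpha\leq\beta\leq1$.
  \begin{enumerate}
  \item\label{i:linear}
    $\Delta(\alpha,\beta)\leq\max\set{0,\ 1-\kappa\alpha-\beta}\cdot I(X:Y)$.
  \item\label{i:nonlinear}
    If $\alpha+\beta<1$ and $c:=1+\alpha-\beta$, then
    $\Delta(\alpha,\beta)\leq c\log N_{\rho,M}(\alpha/c)$.
  \end{enumerate}
  The symmetric statements hold for $\beta\leq\alpha$.
\end{theorem}

By~\eqref{eq:Delta}, part~\ref{i:linear} gives the inequality of
Theorem~\ref{th:B}.

\begin{proof}
  We may assume that $\alpha+\beta<1$, since otherwise
  $\Delta(\alpha,\beta)=0$. Then $0<c\leq1$, and $s:=\alpha/c$ is less than
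  $1/2$. From the convex decomposition
  \[
    (\alpha,\beta)=c\,(s,s)+(1-c)\,(0,1)
  \]
  we get $\Delta(\alpha,\beta)\leq c\,\Delta(s,s)$.
  Lemma~\ref{l:duality}\ref{i:dual-upper} and Theorem~\ref{th:comparison}
  now give~\ref{i:nonlinear}. They also show that $\Delta$ vanishes on the
  diagonal from $(\alpha_*,\alpha_*)$ on. As $\Delta$ is convex and
  $\Delta(0,0)=I(X:Y)$, it follows that
  \[
    \Delta(s,s)\leq\max\set{0,\ 1-s/\alpha_*}\cdot I(X:Y).
  \]
  Finally, $c\,(1-s/\alpha_*)=1-\kappa\alpha-\beta$.
\end{proof}

\subsection{Pairs supported on graphs}

Let $(X,Y)$ be uniformly supported on a graph of density $p<1$, and put
$\tilde\lambda:=\lambda_2/(1-p)$. Then $I(X:Y)=\log K$ and
$M=K\lambda_1/\tilde\lambda$. By~\eqref{eq:kappa} we have
$2\alpha_*\log M\leq\log K$. Since $\kappa-1=1/\alpha_*-2$, this gives
\begin{equation}\label{eq:kappa-graph}
  (\kappa-1)\,I(X:Y)\geq2\log M-2\log K
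  =2\log\frac{\lambda_1}{\tilde\lambda}.
\end{equation}

\begin{corollary}\label{cor:graphs}
  On the square $[0,1]^2$ we have $\Scal(X,Y)\leq\Ucal_{\tilde\lambda}$.
  Moreover, for every $0<\lambda\leq\tilde\lambda$, and in particular for
  $\lambda=\lambda_2$,
  \[
    \Scal(X,Y)\leq\Ucal_{\lambda}+\log(\tilde\lambda/\lambda).
  \]
\end{corollary}

\begin{proof}
  Both claims hold where $\Delta$ vanishes. By symmetry and
  Theorem~\ref{th:shape}\ref{i:linear}, we may therefore assume that
  $\alpha\leq\beta$ and $\kappa\alpha+\beta<1$. In particular
  $\alpha<1/2$. The same theorem gives
  \begin{equation}\label{eq:side}
    \Scal(X,Y)(\alpha,\beta)\leq
    \beta H(Y|X)+\alpha\bigl(H(X|Y)-(\kappa-1)I(X:Y)\bigr).
  \end{equation}
  Substituting~\eqref{eq:kappa-graph}, $H(X|Y)=\log d_2$ and
  $\lambda_1^2=d_1d_2$, we obtain
  \begin{equation}\label{eq:side-graph}
    \Scal(X,Y)(\alpha,\beta)\leq
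    \beta H(Y|X)+\alpha\log(\tilde\lambda^2/d_1).
  \end{equation}
  Replacing $\tilde\lambda$ by $\lambda$ lowers the right-hand side by
  $2\alpha\log(\tilde\lambda/\lambda)\leq\log(\tilde\lambda/\lambda)$.
\end{proof}

\section{Sharpness of the bounds}\label{s:sharp}

\subsection{Tight pairs}

Let $(X,Y)$ be a dependent pair. Suppose that $k=K$ on a rectangle
$\Ssf\times\Tsf$ whose sides have probabilities $\mu,\tau\in(0,1)$.
Applying~\eqref{eq:cov} to the indicators of the sides gives
\begin{equation}\label{eq:ratio}
  M^2\leq\frac{(1-\mu)(1-\tau)}{\mu\tau}.
\end{equation}
For graphs this is the usual eigenvalue bound on complete bipartite
subgraphs, compare Haemers~\cite{Hae}.

\begin{definition}
  The pair is \emph{tight} if equality holds in~\eqref{eq:ratio} for some
  such rectangle.
\end{definition}

\begin{proposition}\label{p:tight}
  For a tight pair, $\Delta(\alpha,\alpha)=0$ if and only if
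  $\alpha\geq\alpha_*$. If in addition $\mu=\tau$, then
  $N_{X,Y}(\alpha)=N_{\rho,M}(\alpha)$ for all $\alpha\in[0,1/2]$.
\end{proposition}

\begin{proof}
  By Theorem~\ref{th:shape} and Lemma~\ref{l:duality}, the first claim
  follows once we show that $N_{X,Y}(\alpha)>1$ for $\alpha<\alpha_*$.

  Suppose that $M=1$. Take real functions $f,g$ with mean $0$, variance $1$
  and $\Ebb[fg]=\rho$. For $u=1+\epsilon f$, $v=1+\epsilon g$ and
  $a=1-\alpha$ we have
  $\Ebb[u^av^a]=1+a(a\rho-\alpha)\epsilon^2+O(\epsilon^3)$. This exceeds $1$
  for small $\epsilon>0$ if $\alpha<\rho/(1+\rho)=\alpha_*$.

  Suppose that $M>1$. Let $P'$ be the joint distribution of the indicators
  of $X\in\Ssf$ and $Y\in\Tsf$. Their covariance is $\rho M\mu\tau$, so
  tightness gives
  \[
    P'_{11}=(1+\rho M)\mu\tau,\qquad
    P'_{00}=M^2(1+\rho/M)\mu\tau,\qquad
    P'_{00}/P'_{11}=M^{2-2\alpha_*}.
  \]
  Put $\delta:=P'_{00}-P'_{11}=1-\mu-\tau>0$. Let $Q'$ be obtained from $P'$
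  by exchanging the masses of $00$ and $11$. Under $Q'$ the two indicators
  have means $1-\tau$ and $1-\mu$. Hence
  \begin{align*}
    D(Q'\|P')&=\delta\log(P'_{00}/P'_{11})=2\delta(1-\alpha_*)\log M,\\
    D(Q'_X\|P'_X)+D(Q'_Y\|P'_Y)
    &=\delta\log\frac{(1-\mu)(1-\tau)}{\mu\tau}=2\delta\log M.
  \end{align*}
  Rescale $P$ on each of the four cells so that their masses become $Q'$,
  and call the result $Q$. Then $D(Q\|P)=D(Q'\|P')$. By data processing, the
  marginal divergences of $Q$ are at least those of $Q'$. Therefore
  \begin{equation}\label{eq:swap}
    J_\alpha(Q)\geq2\delta(\alpha_*-\alpha)\log M>0,
  \end{equation}
  as required.

  If $\mu=\tau$, then $\mu=1/(M+1)$, and the two indicators form the pair
  $\Bbf_{\rho,M}$. Thus $N_{X,Y}\geq N_{\rho,M}$, and
  Theorem~\ref{th:comparison} gives equality.
\end{proof}

\subsection{Optimality of the constants}

\begin{theorem}\label{th:optimal}
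  For all $0<\rho\leq1$ and $M\geq1$ there is a tight pair with these
  parameters. For rational $\rho$ and $M$ it can be chosen uniformly
  supported on a graph. For a tight pair, the inequality of
  Theorem~\ref{th:B} fails with any $\kappa'>\kappa$ in place of $\kappa$.
\end{theorem}

\begin{proof}
  The pair $\Bbf_{\rho,M}$ is tight, with $\Ssf=\Tsf=\set{1}$. The inequality
  with $\kappa'$ would give $\Delta(\alpha,\alpha)=0$ at
  $\alpha=1/(1+\kappa')<\alpha_*$, which contradicts
  Proposition~\ref{p:tight}.

  Now let $\rho$ and $M$ be rational, and let $K=1+\rho M$. Take a finite set
  $\Omega$ with a subset $\Omega_1$ of relative size $1/(M+1)$. Pull the
  kernel of $\Bbf_{\rho,M}$ back to a kernel $k_0$ on $\Omega\times\Omega$ by
  the indicator of $\Omega_1$. Choose an integer $m\geq2$ such that $mk_0/K$
  takes integer values. Let
  $\Xsf=\Ysf=\Omega\times\Zbb_m^r\times\Zbb_m$, and join $(\omega,x,s)$ to
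  $(\omega',y,s')$ if the residue of $\langle x,y\rangle+s+s'$ in
  $\set{0,\dots,m-1}$ is less than $mk_0(\omega,\omega')/K$. Averaging first
  over the last coordinate and then over $\Omega$ shows that the graph is
  regular, of density $1/K$.

  Expanding in the characters $\chi$ of $\Zbb_m$, we write the kernel of
  this graph as
  \[
    k=k_0(\omega,\omega')+\sum_{\chi\neq1}
    c_\chi(\omega,\omega')\,\chi(\langle x,y\rangle)\,\chi(s)\,\chi(s'),
    \qquad |c_\chi|\leq K.
  \]
  The terms act on mutually orthogonal subspaces on both sides, because
  they involve different characters of $s$ and of $s'$. The kernel
  $\chi(\langle x,y\rangle)$ is lifted from the Fourier transform on
  $\Zbb_e^r$, where $e\geq2$ is the order of $\chi$. Its norm with respect to
  the uniform probability measures is $e^{-r/2}$. So each term with
  $\chi\neq1$ has norm at most $K2^{-r/2}$, while $k_0-1$ has norm $\rho$. For
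  large $r$ the maximal correlation is thus exactly $\rho$. The vertices
  lying over $\Omega_1$ form a rectangle with equality in~\eqref{eq:ratio}.
\end{proof}

\begin{proposition}\label{p:factor}
  Let $p\in(0,1)$ be rational and let $c>0$. If
  $\Scal(X,Y)\leq\Ucal_{c\lambda_2}$ for all pairs uniformly supported on
  graphs of density $p$, then $c\geq1/(1-p)$.
\end{proposition}

\begin{proof}
  Use the graphs of Theorem~\ref{th:optimal} with $K=1/p$ and rational
  $\rho\to0$. On the diagonal the assumed inequality reads
  \[
    \Delta(\alpha,\alpha)\leq
    \max\set{0,\ \log K-2\alpha\log\frac{K}{c\rho}}.
  \]
  The left-hand side is positive for all $\alpha<\alpha_*$. Since
  $\rho/M=\rho^2/(K-1)$, we get
  \[
    \log\frac K{c\rho}\leq\frac{\log K}{2\alpha_*}
    =\frac{\log K\cdot\log M}{\log K-\log(1+\rho/M)}
    =\log\frac{K-1}{\rho}+o(1).
  \]
  Hence $c\geq K/(K-1)=1/(1-p)$.
\end{proof}

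This completes the proofs of Theorems~\ref{th:A} and~\ref{th:B}.

\subsection{Block designs and projective spaces}

Consider a $2$-design with $n$ points and blocks of size $d$, where
$2\leq d\leq n-2$. This means that any two distinct points lie in the same
positive number of blocks. Let $(X,Y)$ be a uniformly random incident point
and block.

\begin{proposition}\label{p:designs}
  The pair $(X,Y)$ is tight, and
  \[
    M^2=\frac{(n-1)(n-d)}{d},\qquad
    \kappa=\frac{\log(n-d)}{\log\bigl((n-1)/d\bigr)}.
  \]
  For $\alpha<\alpha_*$ we have
  \begin{equation}\label{eq:design-lower}
    \Delta(\alpha,\alpha)\geq
    2\,\frac{n-d-1}{n}\,(\alpha_*-\alpha)\log M.
  \end{equation}
\end{proposition}

\begin{proof}
  Two distinct points lie in $\ell=d_1(d-1)/(n-1)$ common blocks. The Gram
  matrix of the rows of the incidence matrix therefore has second
  eigenvalue $\lambda_2^2=d_1-\ell=d_1(n-d)/(n-1)$. With $K=n/d$ this gives
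  \[
    \rho^2=\frac{K-1}{n-1},\qquad M^2=(K-1)(n-1),\qquad
    \frac{1+\rho M}{1+\rho/M}=\frac{n-1}d,
  \]
  and the formula for $\kappa$ follows. Let $\Ssf$ consist of one point $w$,
  and let $\Tsf$ consist of the blocks through $w$. Then $\mu=1/n$ and
  $\tau=1/K$, so the pair is tight.

  Let $Q_w$ be the distribution in~\eqref{eq:swap} for this rectangle. The
  mass it gives to an edge $(x,y)$ depends only on whether $w=x$,
  $w\in y\setminus\set{x}$, or $w\notin y$. For each edge these cases occur
  for $1$, $d-1$ and $n-d$ points $w$, respectively. Hence $P$ is the average
  of the $Q_w$, and this decomposition gives~\eqref{eq:design-lower}.
\end{proof}

\begin{corollary}\label{cor:projective}
  For every projective plane of order $q$ we have $M^2=q^3$, $\kappa=2$ and
  $\alpha_*=1/3$. For the points and hyperplanes of the projective space of
  $\Fbb_q^r$, $r\geq3$, we have $M^2=q^r$ and $\alpha_*=1/r$. If $r$ is even,
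  then
  \[
    \Delta(\alpha,\alpha)=\log N_{\rho,M}(\alpha)
    \qquad\text{for all }\alpha\in[0,\tfrac12].
  \]
\end{corollary}

\begin{proof}
  In these designs $(n-1)/d=q$ and $n-d=q^{r-1}$, with $r=3$ for a plane. For
  even $r$, fix a linear subspace of dimension $r/2$. Its points and the
  hyperplanes containing it form a rectangle with
  $\mu=\tau=1/(q^{r/2}+1)=1/(M+1)$. The linear group is transitive on
  incident pairs. So Proposition~\ref{p:tight} and
  Lemma~\ref{l:duality}\ref{i:dual-transitive} apply.
\end{proof}

\begin{remark}
  For a projective plane, $\lambda_2^2=q$. For large $q$ this gives
  $\Ucal_{\lambda_2}(\frac14,\frac14)=\frac14\log q$, whereas
  $\Scal(X,Y)(\frac14,\frac14)\geq\frac14\log(q+1)$. Since $p\sim1/q$, the
  additive error in Theorem~\ref{th:A} has the right order as $p\to0$.
\end{remark}

\section{Applications}\label{s:applications}

\subsection{How close to minimal can the shape function be?}

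We first show that the choice $W=Y$ can be improved by a small perturbation,
unless $Y$ is a function of $X$.

\begin{lemma}\label{l:strict}
  Let $\alpha,\beta\in(0,1]$. If $H(Y|X)>0$, then
  $\Scal(X,Y)(\alpha,\beta)>\alpha H(X|Y)$. If $H(X|Y)>0$, then
  $\Scal(X,Y)(\alpha,\beta)>\beta H(Y|X)$.
\end{lemma}

\begin{proof}
  By symmetry it suffices to prove the first claim. Choose $x_0$ and
  $y_0\neq y_1$ such that $P(x_0,y_0)$ and $P(x_0,y_1)$ are positive. Let
  $W=Y$, except that $W=y_0$ on an event of small probability $\epsilon$
  contained in $\set{X=x_0,Y=y_1}$. The expression maximized in the definition
  of the shape function equals
  \[
    H(XYW)-(1-\alpha)H(XW)-(1-\beta)H(YW)+(1-\alpha-\beta)H(W).
  \]
  At $\epsilon=0$ its value is $\alpha H(X|Y)$. The perturbation does not
  change the supports of $XW$ and $W$, so their entropies change by
  $O(\epsilon)$. Each of $XYW$ and $YW$ acquires one new atom of mass
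  $\epsilon$, so its entropy grows by
  $\epsilon\log(1/\epsilon)+O(\epsilon)$. The total change is
  $\beta\epsilon\log(1/\epsilon)+O(\epsilon)$, which is positive for small
  $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
  \ref{i:rigid} Suppose that all three quantities are positive. For small
  $\alpha>0$,
  \[
    \Scal_{\min}(X,Y)(\alpha,\alpha)=\alpha\max\set{H(X|Y),H(Y|X)},
  \]
  so the pair is not rigid by Lemma~\ref{l:strict}. For the converse,
  convexity of $\Delta$ and its values at $(0,0)$, $(1,0)$, $(0,1)$ give
  \[
    \Scal(X,Y)(\alpha,\beta)\leq\alpha H(X|Y)+\beta H(Y|X)
    \qquad(\alpha+\beta\leq1).
  \]
  If one of the three quantities vanishes, the right-hand side is one of the
  terms in $\Scal_{\min}$. On the rest of the square $\Delta=0$.

  \smallskip
  \ref{i:balanced} Where $\Delta=0$, we have $\Scal=\Scal_{\min}$. Elsewhere,
  up to symmetry, \eqref{eq:side-graph} holds with $\alpha<1/2$. It remains
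  to note that $\log(\tilde\lambda^2/d_1)\leq C+2\log\frac1{1-p}$.

  \smallskip
  \ref{i:plane} Let $n=q^2+q+1$ and $d=q+1$. Then $H(X)=H(Y)=\log n$ and
  $I(X:Y)=\log(n/d)$, and $\kappa=2$ by Corollary~\ref{cor:projective}. For
  the upper bound we may assume that $\alpha\leq\beta$ and
  $2\alpha+\beta<1$, so that $\alpha<1/3$. By~\eqref{eq:side},
  \[
    \Scal-\Scal_{\min}\leq\frac13\log\frac{d^2}{n}
    =\frac13\log\Bigl(1+\frac qn\Bigr)\leq\frac1{3q}.
  \]
  The three terms of $\Scal_{\min}$ agree at $(\alpha_0,\alpha_0)$, where
  \[
    \alpha_0=\frac{\log(n/d)}{\log(n^2/d)}
    =\frac13-\frac{\log(d^2/n)}{3\log(n^2/d)}.
  \]
  At this point $\Scal-\Scal_{\min}=\Delta$, and~\eqref{eq:design-lower}
  gives
  \[
    \Delta(\alpha_0,\alpha_0)\geq
    \frac{q^2-1}{n}\cdot\frac{\log q^3}{\log(n^2/d)}\cdot
    \frac13\log\frac{d^2}n=\frac1{3q}-O(q^{-2}).
  \]

  \smallskip
  \ref{i:unbalanced} Let $(X_0,Y_0)$ be the pair from~\ref{i:plane}, and let
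  $Z$ be independent of it and uniform on $d$ values. The pair
  $(X,Y):=(X_0,Y_0Z)$ is uniformly supported on an admissible graph with
  $d_1=d^2$, $d_2=d$ and $\lambda_2^2=qd\leq d_1$. Up to $o(1)$ as
  $q\to\infty$, the quantities $H(X)$, $H(Y)$, $I(X:Y)$ and $H(XY)$ equal
  $2\log q$, $3\log q$, $\log q$ and $4\log q$. Hence
  \[
    \Scal_{\min}(X,Y)(\tfrac25,\tfrac15)=\tfrac25\log q+o(1).
  \]
  For $W=Y_0$ we have $H(X|W)=H(Y|W)=\log d$ and $I(X:Y|W)=0$. Therefore
  $\Scal(X,Y)(\frac25,\frac15)\geq\frac35\log q$.
\end{proof}

\subsection{Maximally non-extractable mutual information}

By the chain rule,
\begin{multline*}
  I(X:Y|W)+I(X:W|Y)+I(Y:W|X)\\
  =I(X:Y)+3I(XY:W)-2I(X:W)-2I(Y:W).
\end{multline*}
Taking the infimum over $W$, we recover the identity from
\cite[Section~7.1]{MR}:
\begin{equation}\label{eq:entanglement}
  \begin{aligned}
    \Ecal(X,Y)&=I(X:Y)-3\Delta(\tfrac13,\tfrac13)\\
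    &=H(X|Y)+H(Y|X)-3\Scal(X,Y)(\tfrac13,\tfrac13).
  \end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:D}]
  \ref{i:ent} Theorem~\ref{th:shape}\ref{i:linear} gives
  $3\Delta(\frac13,\frac13)\leq\max\set{0,2-\kappa}\,I(X:Y)$. The first
  inequality follows from~\eqref{eq:entanglement}, and the second then
  follows from~\eqref{eq:kappa-graph}.

  \smallskip
  \ref{i:ent-plane} By Corollary~\ref{cor:projective}, $\kappa=2$. Now
  apply~\ref{i:ent}.

  \smallskip
  \ref{i:zhang} Suppose that the ratio is realized and $z<\min\set{x,y}$.
  Then both conditional entropies are positive. Lemma~\ref{l:strict}
  and~\eqref{eq:entanglement} give
  \[
    \Ecal(X,Y)<\min\set{H(X|Y),H(Y|X)}.
  \]
  Maximal non-extractability therefore forces
  \[
    I(X:Y)=\Ecal(X,Y)<\min\set{H(X|Y),H(Y|X)},
  \]
  that is, $2z<\min\set{x,y}$.

  Conversely, if $z=0$, take independent variables. If $z=\min\set{x,y}$,
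  take one variable to be a function of the other. In both cases the upper
  bound for $\Ecal$ is zero, so it is attained.

  Finally, let $0<2z<\min\set{x,y}$. For the point--line pair $(X_0,Y_0)$ over
  $\Fbb_q$, the ratio $H(X_0)/I(X_0:Y_0)$ tends to $2$ as $q\to\infty$. Fix $q$
  for which it is at most $\min\set{x,y}/z$. Take $Z_1$ and $Z_2$,
  independent of each other and of the pair, with
  \[
    H(Z_1)=\frac xz\,I(X_0:Y_0)-H(X_0),\qquad
    H(Z_2)=\frac yz\,I(X_0:Y_0)-H(Y_0).
  \]
  The pair $(X,Y):=(X_0Z_1,Y_0Z_2)$ has exactly the ratio $[x:y:z]$. Its
  kernel is the kernel of $(X_0,Y_0)$, with no dependence on the new
  coordinates. So $K$ and $\rho$ are unchanged, and $\kappa=2$.
  By~\ref{i:ent}, $\Ecal(X,Y)=I(X:Y)$.
\end{proof}

\end{document}
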